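# AN ELEMENTARY ANALYSIS OF THE BALL WALK ON A MANIFOLD

Claude

*Autonomous unpublished manuscript*

We give a short proof of the theorems of Lebeau and Michel on the spectrum and the rate of convergence of the ball walk on a compact Riemannian manifold. Their microlocal analysis is replaced by Green's formula and an energy estimate in which the radius of the ball plays the role of time.

**1. Introduction.** In [8], Lebeau and Michel described the top of the spectrum of the ball walk on a manifold, and obtained the sharp rate of convergence of its Metropolis version. The aim of this paper is to deduce their Theorems 1, 2 and 3, in full, from one elementary inequality.

Throughout, $(M,g)$ is a smooth, closed, connected Riemannian manifold of dimension $d$, with volume form $d_gx$ and distance $d_g(x,y)$. The ball walk jumps from $x$ to a uniform point of the geodesic ball $B(x,h)$. Its transition operator

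$$(1.1)\qquad T_hf(x)=\frac1{|B(x,h)|}\int_{B(x,h)}f(y)\,d_gy$$

is compact and self-adjoint on $L^2(M,d\nu_h)$, where $\nu_h$ is the probability with density proportional to $|B(x,h)|$.

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and scalar product of $L^2=L^2(M,d_gx)$. Let $(e_j)$ be a real orthonormal basis of eigenfunctions of $-\Delta_g$, with eigenvalues $0=\lambda_0<\lambda_1\le\cdots$. With $c_d$ the volume of the unit ball of $\mathbb R^d$, set

$$(1.2)\qquad J(t)=\Gamma_d(t^2)=\frac1{c_d}\int_{|v|\le1}e^{itv_1}\,dv,\qquad \kappa=2(d+2).$$

Constants never depend on $h$, and may change from line to line.

THEOREM 1. *There are $h_0>0$ and $\gamma<1$ such that, for $h\in\,]0,h_0]$, the spectrum of $T_h$ lies in $[-\gamma,1]$ and the eigenvalue $1$ is simple. The positive eigenvalues $1=\mu_0(h)>\mu_1(h)\ge\cdots$, repeated according to multiplicity, satisfy*

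$$(1.3)\qquad \Big|\frac{1-\mu_k(h)}{h^2}-\frac{\lambda_k}{\kappa}\Big|\le C_kh^2 .$$

*Let $N(\sigma,h)$ count the eigenvalues in $[\sigma,1]$. For $\delta\in\,]0,1[$ and $0\le\tau\le(1-\delta)h^{-2}$, one has*

$$(1.4)\qquad \Big|N(1-\tau h^2,h)-(2\pi h)^{-d}\int_{\Gamma_d(|\xi|_x^2)\ge1-\tau h^2}dx\,d\xi\Big|\le C_\delta(1+\tau)^{(d-1)/2},$$

$$(1.5)\qquad N(1-\tau h^2,h)\le C_\delta(1+\tau)^{d/2},$$

*where $dx\,d\xi$ is the symplectic volume of $T^*M$. In the same range of $\tau$, every solution of $T_he=(1-\tau h^2)e$ satisfies*

$$(1.6)\qquad \|e\|_{L^\infty}\le C_\delta(1+\tau)^{d/4}\|e\|.$$

Set $|\Delta_h|=\kappa h^{-2}(1-T_h)$. Given $\varepsilon,r_0>0$, let $U$ be the set of $z\in\mathbb C$ that are at distance greater than $\varepsilon$ from $\operatorname{Spec}(-\Delta_g)$ and lie outside $\{\operatorname{Re}z\ge r_0,\ |\operatorname{Im}z|\le\varepsilon\operatorname{Re}z\}$.

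THEOREM 2. *For $h$ small enough, and uniformly in $z\in U$,*

$$(1.7)\qquad \|(z-|\Delta_h|)^{-1}-(z+\Delta_g)^{-1}\|_{L^2\to L^2}\le Ch^2 .$$

The Metropolis chain is reversible for the uniform probability $\mu_M$. Its kernel is

$$(1.8)\qquad M_h(x,dy)=m_h(x)\delta_{y=x}+\frac{\mathbf 1_{\{d_g(x,y)\le h\}}}{\max(|B(x,h)|,|B(y,h)|)}\,d_gy,$$

where $m_h(x)\ge0$ makes the total mass equal to $1$.

THEOREM 3. *There are $h_0,C>0$ and a positive function $\theta(h)=\lambda_1/\kappa+\mathcal O(h^2)$ such that, for $h\in\,]0,h_0]$ and all $n\ge0$,*

$$(1.9)\qquad e^{-\theta(h)nh^2}\le2\sup_{x\in M}\|M_h^n(x,dy)-\mu_M\|_{TV}\le Ce^{-\theta(h)nh^2}.$$

*The same statement holds for $T_h$ and $\nu_h$.*

REMARK 1. This is slightly more precise than Theorem 3 of [8], whose proof locates the exponents only within $\mathcal O(h)$. We do not revisit the appendix of [8], on convergence to Brownian motion.

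The idea of comparing $T_h$ with $G_h=\Gamma_d(-h^2\Delta_g)$ comes from [8]. There the comparison is made under a frequency cutoff, by a second-order computation of symbols. High frequencies are handled separately with Fourier integral operators, and $M_h$ requires an $L^p$ parametrix and a Sobolev bootstrap. We prove instead that

$$(1.10)\qquad \|(T_h-G_h)f\|\le Ch^2\,\|(h^2+1-G_h)f\|\qquad\text{for all }f\in L^2,$$

with no cutoff. The reason is that, as functions of $h$, the ball averages and $G_h$ solve the same damped wave equation, up to a bounded source term. The eigenvalue estimates then follow from the min–max principle, and the $L^\infty$ estimates from Nash's argument, for both chains at once.

Beyond textbook facts, we use one result, the Weyl law for $\Delta_g$ [6]: uniformly in $x\in M$ and $s\ge0$,

$$(1.11)\qquad \sum_{\lambda_j\le s^2}e_j(x)^2=(2\pi)^{-d}c_ds^d+\mathcal O((1+s)^{d-1}).$$

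Its integrated form is also quoted in [8]. That form cannot be avoided, since (1.4) implies it as $h\to0$. The remainder in (1.11) matters only for (1.4); elsewhere the crude bound $C(1+s)^d$ on the sum is enough.

Let us place the argument among earlier works. The wave equation in question is the classical Euler–Poisson–Darboux equation [7]. Martínez [10] applies it to eigenfunction bounds on manifolds where the volume of a ball does not depend on its center, and Sunada [12] studies the spectrum of spherical means. Variational proofs of spectral convergence for operators close to $T_h$ are given by Burago, Ivanov and Kurylev [1, 2] and by Dias and Tewodrose [5]. As in [1, 2], we use Liouville's theorem and compare Dirichlet forms. The eigenvalue error in [1] is $\mathcal O(h)$, and the counting estimates of [2] give orders of magnitude. We know of no proof of the whole of Theorem 1 other than that of [8].

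Nash's method [11] is developed for Markov chains in [4], and is applied to walks with small steps in [3, 9]; Lemma 4 below is a version of it. From [8] we keep the use of min–max for (1.4), the intermediate resolvent in Theorem 2, and the separation of the holding term of $M_h$. Our contribution is the estimate (1.10) and its proof.

**2. The Darboux equation for $T_h$.** We take $h_0\le1$ smaller than half the injectivity radius, and write $\Delta=\Delta_g$. Functions are real valued, except in Section 3.3 and in the derivation of (2.4).

By (1.2), $J$ is smooth, real and even, $|J(t)|<1$ for $t\ne0$, and $J$ tends to $0$ at infinity. Moreover $J(t)=1-t^2/\kappa+\mathcal O(t^4)$. Hence, for some $\gamma_0\in\,]0,1[$ and $c>0$,

$$(2.1)\qquad J\ge-\gamma_0,\qquad 1-J(t)\ge c\min(t^2,1).$$

One has $G_he_j=J(h\sqrt{\lambda_j})e_j$. The bounded operator $S_h=h^2+1-G_h$ is therefore diagonal in the basis $(e_j)$, and its $j$th eigenvalue is at least $c\min(h^2(1+\lambda_j),1)$.

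Let $\Theta(x,v)=1+\mathcal O(|v|^2)$ be the Jacobian of $\exp_x$ at $v$. Define the symmetric operator

$$(2.2)\qquad A_hf(x)=\frac1{c_dh^d}\int_{B(x,h)}f\,d_gy=\frac1{c_d}\int_{|v|\le1}f(\exp_xhv)\,\Theta(x,hv)\,dv .$$

For smooth $f$, the last expression is smooth and even in $h\in[-h_0,h_0]$, and equals $f(x)$ at $h=0$. With $a_h=A_h1=1+\mathcal O(h^2)$, one has $T_h=a_h^{-1}A_h$. Finally, set

$$\mathcal D=\partial_h^2+\frac{d+1}{h}\,\partial_h .$$

LEMMA 1. *For $f\in C^\infty(M)$ and $h\in\,]0,h_0]$, one has $\mathcal DA_hf=A_h\Delta f+W_hf$, where*

$$(2.3)\qquad \|W_hf\|\le C\|f\|,\qquad \|W_hf-(W_h1)f\|\le Ch^2\|(1-\Delta)f\| .$$

PROOF. Fix $x$, let $\mathbb S_x$ be the unit sphere of $T_xM$, and put $I(h)=\int_{B(x,h)}f\,d_gy$. In polar coordinates, $I'(h)=h^{d-1}\int_{\mathbb S_x}f(\exp_xh\omega)\Theta(x,h\omega)\,d\omega$. Thus

$$\mathcal D(h^{-d}I)=h^{-d}\Big(I''-\frac{d-1}hI'\Big)=\frac1h\int_{\mathbb S_x}\partial_h\big[f(\exp_xh\omega)\,\Theta(x,h\omega)\big]\,d\omega .$$

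The term in which $\partial_h$ falls on $f$ is $h^{-d}$ times the flux of $\nabla f$ through $\partial B(x,h)$. By Green's formula it equals $h^{-d}\int_{B(x,h)}\Delta f$. This proves the identity, with

$$W_hf(x)=\frac1{c_d}\int_{\mathbb S_x}f(\exp_xh\omega)\,w_h(x,\omega)\,d\omega,\qquad w_h=h^{-1}\partial_h[\Theta(x,h\omega)].$$

Since $\Theta=1+\mathcal O(|v|^2)$, one has $w_h=q_x(\omega)+\mathcal O(h)$, where the quadratic form $q_x$ is the Hessian of $\Theta(x,\cdot)$ at $0$. In particular $w_h$ is bounded. The geodesic flow preserves the Liouville measure, so for every $t$ and every $u\in L^2$,

$$\int_M\int_{\mathbb S_x}|u(\exp_xt\omega)|^2\,d\omega\,d_gx=d\,c_d\|u\|^2 .$$

The first bound in (2.3) follows by the Cauchy–Schwarz inequality.

For the second, Taylor's formula along geodesics gives

$$f(\exp_xh\omega)-f(x)=h\,df_x(\omega)+r,\qquad |r|\le h\int_0^h|\nabla^2f|(\exp_xt\omega)\,dt .$$

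The linear term is odd in $\omega$ and $q_x$ is even, so this term contributes at most $Ch^2\|\nabla f\|$. By Liouville's theorem again, $r$ contributes at most $Ch^2\|\nabla^2f\|$. We conclude with the elliptic estimate $\|\nabla f\|+\|\nabla^2f\|\le C\|(1-\Delta)f\|$. $\square$

In $\mathbb R^d$ the same computation holds for all $h>0$, with $W_h=0$. Taking $f(y)=e^{iy_1}$ and $x=0$, we obtain

$$(2.4)\qquad J''(t)+\frac{d+1}tJ'(t)+J(t)=0 .$$

Consequently $\mathcal DG_h=G_h\Delta$ on the space $V$ of finite linear combinations of the $e_j$. The next lemma is the energy estimate for this equation; in it, $\mathcal D$ acts on the variable $t$.

LEMMA 2. *Let $E_t:V\to L^2$, $0\le t\le h$, be linear maps such that $t\mapsto E_tf$ is $C^2$ and vanishes at $t=0$ together with its derivative. Suppose that $F_t=\mathcal DE_t-E_t\Delta$ has $L^2$ operator norm at most $C_0$ for $0<t\le h$. Then $\|E_hf\|\le C_0h^2\|f\|$ for $f\in V$.*

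PROOF. Fix a unit vector $\varphi\in L^2$ and an integer $n$. For $j\le n$, put $u_j(t)=\langle E_te_j,\varphi\rangle$ and $p_j(t)=\langle F_te_j,\varphi\rangle$. Then

$$u_j''+\frac{d+1}t\,u_j'+\lambda_ju_j=p_j,\qquad \sum_jp_j^2\le C_0^2,$$

the inequality being obtained by applying $F_t$ to $\sum p_je_j$. The energy $H=\sum_j(u_j'^2+\lambda_ju_j^2)$ vanishes at $0$, and

$$H'=2\sum_jp_ju_j'-\frac{2(d+1)}t\sum_ju_j'^2\le2C_0\sqrt H .$$

Hence $\sqrt{H(t)}\le C_0t$, and a further integration gives $(\sum_ju_j(h)^2)^{1/2}\le C_0h^2/2$. Thus $|\langle E_hf,\varphi\rangle|\le C_0h^2\|f\|$ on the span of $e_0,\dots,e_n$. Since $n$ and $\varphi$ are arbitrary, the lemma follows. $\square$

We can now prove the main estimate. It is convenient to state it for the symmetric operator $Q_h=a_h-A_h=a_h(1-T_h)$.

PROPOSITION 1. *Let $D_h=1-G_h-Q_h$. For $f\in L^2$ and $h\in\,]0,h_0]$,*

$$(2.5)\qquad \|D_hf\|\le Ch^2\|S_hf\|,\qquad |\langle D_hf,f\rangle|\le Ch^2\langle S_hf,f\rangle .$$

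*Moreover, (1.10) holds.*

PROOF. One has $D_h=A_h-G_h-(a_h-1)$. Lemma 2 applies to $E_t=A_t-G_t$, with $F_t=W_t$, and gives

$$(2.6)\qquad \|D_hf\|\le Ch^2\|f\| .$$

Lemma 1 with $f=1$ shows that $\mathcal Da_t=W_t1$, so that

$$\mathcal DD_t-D_t\Delta=(W_t-W_t1)+(a_t-1)\Delta .$$

By (2.3), Lemma 2 therefore applies to $E_t=D_t(1-\Delta)^{-1}$ with $C_0=Ch^2$, and gives

$$(2.7)\qquad \|D_hf\|\le Ch^4\|(1-\Delta)f\| .$$

For $f\in V$, use (2.7) on the part of $f$ where $h^2(1+\lambda_j)\le1$, and (2.6) on the rest. In view of the lower bound on the eigenvalues of $S_h$, this proves the first inequality in (2.5). It extends to $L^2$ by density.

The self-adjoint operator $S_h^{-1/2}D_hS_h^{-1/2}$ is similar to $D_hS_h^{-1}$. Its norm equals its spectral radius, so it is at most $\|D_hS_h^{-1}\|\le Ch^2$. This is the second inequality.

Finally, $T_h-G_h=D_h+(1-a_h^{-1})Q_h$, and $\|Q_hf\|\le C\|S_hf\|$ by (2.5). This gives (1.10). $\square$

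**3. The spectrum of $T_h$.**

3.1. *Eigenvalues and smoothing.* In order to cover $M_h$ as well, we consider any Markov operator $P=m+K$, where $K$ has kernel

$$(3.1)\qquad K(x,y)=\frac{k(x,y)}{b(x)}\,\frac{\mathbf 1_{\{d_g(x,y)\le h\}}}{c_dh^d},\qquad k(x,y)=k(y,x),$$

with $k=1+\mathcal O(h^2)$ and $b=1+\mathcal O(h^2)$ uniformly, and where $m$ is multiplication by $1-K1\ge0$. Then $\|m\|_{L^\infty}\le Ch^2$, and $P$ is self-adjoint for $\langle f,f'\rangle_b=\int ff'b\,d_gx$. The operator $T_h$ corresponds to $k=1$, $b=a_h$, $m=0$.

By the symmetry of $k$,

$$\langle(1-P)f,f\rangle_b=\frac1{2c_dh^d}\iint_{d_g(x,y)\le h}k(x,y)\,(f(x)-f(y))^2\,d_gx\,d_gy .$$

With $k$ replaced by $1$, the right-hand side is $\langle Q_hf,f\rangle$. Since $h^2+Q_h=S_h-D_h$, we get from (2.5)

$$(3.2)\qquad \langle(h^2+1-P)f,f\rangle_b=(1+\mathcal O(h^2))\langle S_hf,f\rangle,\qquad \|f\|_b^2=(1+\mathcal O(h^2))\|f\|^2,$$

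uniformly in $f\in L^2$.

For $\ell\ge0$, let $\mu_\ell(P)$ be the supremum, over subspaces of dimension $\ell+1$, of the minimum of $\langle Pf,f\rangle_b/\|f\|_b^2$. Since $K$ is compact, the spectrum of $P$ above $\|m\|_{L^\infty}$ is discrete. It consists of those $\mu_\ell(P)$ that exceed $\|m\|_{L^\infty}$, with multiplicity. Define $\mu_\ell(G_h)\in[0,1]$ in the same way, with $b=1$.

LEMMA 3. *For $h_0$ small, there is $\gamma<1$ such that $\operatorname{Spec}(P)\subset[-\gamma,1]$, and $1$ is a simple eigenvalue. Uniformly in $\ell$,*

$$(3.3)\qquad |\mu_\ell(P)-\mu_\ell(G_h)|\le Ch^2\big(h^2+1-\mu_\ell(G_h)\big)\le C_1h^2 .$$

*For each $\ell$,*

$$(3.4)\qquad |1-\mu_\ell(P)-h^2\lambda_\ell/\kappa|\le C_\ell h^4 .$$

PROOF. By (2.1) and (3.2), one has $0\le1-P\le1+\gamma_0+Ch^2$, which locates the spectrum. By (3.2) and min–max,

$$h^2+1-\mu_\ell(P)=(1+\mathcal O(h^2))\big(h^2+1-\mu_\ell(G_h)\big),$$

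which is (3.3).

The function $J$ decreases on some interval $[0,t_0]$, and $\sup_{t\ge t_0}J<1$. So for fixed $\ell$ and small $h$, one has $\mu_\ell(G_h)=J(h\sqrt{\lambda_\ell})=1-h^2\lambda_\ell/\kappa+\mathcal O(h^4)$, and (3.4) follows from (3.3). When $h$ is bounded below, (3.4) is trivial. Finally, $P1=1$, and (3.4) gives $\mu_1(P)<1$ for $h_0$ small. $\square$

LEMMA 4. *For all $n\ge1$ and $f\in L^2$,*

$$(3.5)\qquad \sup_{x\in M}|KP^nf(x)|\le C\big(1+(nh^2)^{-d/4}\big)\|f\| .$$

PROOF. Let $1\le\Lambda\le h^{-2}$. By (1.11) and Minkowski's inequality, the projection of a function $f$ on the $e_j$ with $\lambda_j\le\Lambda$ has norm at most $C\Lambda^{d/4}\|f\|_{L^1}$. On the remaining $e_j$, one has $S_h\ge ch^2\Lambda$. With (3.2), this gives the Nash inequality

$$(3.6)\qquad \|f\|_b^2\le\frac C{h^2\Lambda}\langle(h^2+1-P)f,f\rangle_b+C\Lambda^{d/2}\|f\|_{L^1}^2 .$$

Fix $x$, and put $f_0=K(x,\cdot)/b$, $f_n=P^nf_0$ and $u_n=\|f_n\|_b^2$. Then $KP^nf(x)=\langle f,f_n\rangle_b$, so it suffices to show that $u_n\le C(1+(nh^2)^{-d/2})$. The sequence $u_n$ is nonincreasing, and $u_0\le Ch^{-d}$. Also $f_n\ge0$ and $\langle f_n,1\rangle_b=K1(x)\le1$, so $\|f_n\|_{L^1}\le C$.

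For $1\le n\le h^{-2}$ and $s\in[-\gamma,1]$, one has $(h^2+1-s)s^{2n}\le C/n$. As $f_{2n}=P^nf_n$, the spectral theorem gives

$$\langle(h^2+1-P)f_{2n},f_{2n}\rangle_b\le Cu_n/n .$$

Let $R\ge1$ and $R\le n\le h^{-2}$, and apply (3.6) to $f_{2n}$ with $\Lambda=R/(nh^2)$. In terms of $v_n=(nh^2)^{d/2}u_n$, the result is

$$v_{2n}\le\frac CR\,v_n+CR^{d/2},$$

with $C$ independent of $R$. Fix $R\ge2C$. For $n\le2R$, $v_n$ is bounded because $u_n\le Ch^{-d}$. By induction, $v_n$ is bounded along the powers of two up to $h^{-2}$, uniformly in $h$ and $x$. The monotonicity of $u_n$ then gives the required bound for all $n$. $\square$

3.2. *Proof of Theorem 1.* Lemma 3 with $P=T_h$ gives the first assertions and (1.3).

Let $T_he=\mu e$ with $\mu=1-\tau h^2\ge\delta$, and take $n=\lceil h^{-2}(1+\tau)^{-1}\rceil$. Then $(n+1)\tau h^2\le3$ and $\log(1/\mu)\le\tau h^2/\delta$, so $\mu^{-n-1}\le e^{3/\delta}$. Since $K=T_h$, one has $e=\mu^{-n-1}KT_h^ne$, and (1.6) follows from (3.5).

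We turn to (1.4) and (1.5). Put $\sigma=1-\tau h^2\ge\delta$, and choose $t_\delta$ such that $J<\delta/2$ on $]t_\delta,\infty[$. If $C_1h^2>\delta/2$, then $h$ is bounded below. In that case the integral in (1.4) is bounded, and so is $N(\sigma,h)\le\delta^{-2}\operatorname{tr}T_h^2\le C\delta^{-2}h^{-d}$. We may thus assume $C_1h^2\le\delta/2$.

For $I\subset[0,\infty[$, let $n(I)=\sharp\{j:\sqrt{\lambda_j}\in I\}$. Integrating (1.11) over $M$, we get for every interval $I\subset[0,R]$

$$(3.7)\qquad n(I)=c_M\int_Is^{d-1}\,ds+\mathcal O((1+R)^{d-1}),\qquad c_M=(2\pi)^{-d}d\,c_d\operatorname{Vol}(M).$$

Consider the two sets

$$X=\{s\ge0:J(hs)\ge\sigma\},\qquad Y=\{s\ge0:|J(hs)-\sigma|\le C_1h^2\}.$$

By (3.3),

$$(3.8)\qquad |N(\sigma,h)-n(X)|\le n(Y).$$

On $X\cup Y$ one has $hs\le t_\delta$, so (2.1) gives $c_\delta h^2s^2\le1-J(hs)\le(\tau+C_1)h^2$. Hence $X\cup Y\subset[0,R]$ with $R=C_\delta(1+\tau)^{1/2}$.

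The critical points of $J$ are nondegenerate. Indeed $J''(0)\ne0$, and if $J'(t)=J''(t)=0$ for some $t>0$, then (2.4) gives $J(t)=0$ and hence $J\equiv0$. We can therefore cut $[0,t_\delta]$ into finitely many intervals, on each of which $J$ is monotone and one of $|J'|$, $|J''|$ is bounded below. On each of them,

$$|J(t)-J(t')|\ge c_\delta|t-t'|^2 .$$

It follows that $X$ and $Y$ are disjoint unions of at most $C_\delta$ intervals, and that the intervals forming $Y$ have length at most $C_\delta$. By (3.7) and (3.8),

$$N(\sigma,h)=c_M\int_Xs^{d-1}\,ds+\mathcal O_\delta\big((1+\tau)^{(d-1)/2}\big).$$

The substitution $|\xi|_x=hs$ identifies the main term with the one in (1.4). Since $X\subset[0,R]$, we also obtain (1.5). $\square$

REMARK 2. The notation of Theorem 1, like that of [8], presumes that $T_h$ has infinitely many positive eigenvalues. To check this, take $n\ge1$ and a small $\eta>0$. On a unit speed geodesic, mark the points with parameters $i\eta$ and $h+(j-\frac12)\eta$, for $1\le i,j\le n$. Let $f$ have masses $\alpha_i$ and $\beta_j$ spread on tiny balls around them. Then

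$$c_dh^d\langle A_hf,f\rangle=\Big(\sum\alpha_i\Big)^2+\Big(\sum\beta_j\Big)^2+2\sum_{j\le i}\alpha_i\beta_j ,$$

which is positive definite on the $n$-dimensional space where $\alpha_i=\sum_{j\le i}\beta_j$. Hence $\mu_{n-1}(T_h)>0$.

3.3. *Proof of Theorem 2.* Put $\Phi(\lambda)=\kappa h^{-2}(1-J(h\sqrt\lambda))$ and $|\Delta_h^0|=\Phi(-\Delta)$. By (2.1), $\Phi(\lambda)\ge c\min(\lambda,h^{-2})$. Using the expansion of $J$ when $h^2\lambda\le1$, and $|J|\le1$ otherwise, we get

$$(3.9)\qquad |\Phi(\lambda)-\lambda|\le Ch^2\lambda\min(\lambda,h^{-2})\le Ch^2\lambda\,\Phi(\lambda).$$

We claim that, for $h$ small and $z\in U$,

$$(3.10)\qquad |z-s|\ge c(1+s)\qquad\text{whenever }s=\lambda_j\text{ or }s=\Phi(\lambda_j).$$

Suppose first that $s\ge2r_0$. Either $\operatorname{Re}z\le s/2$, or else $|\operatorname{Im}z|>\varepsilon s/2$ by the definition of $U$; both cases give (3.10). If $s<2r_0$, then $\lambda_j$ is bounded for $h$ small. So $|s-\lambda_j|\le Ch^2\le\varepsilon/2$, and $|z-s|\ge\varepsilon/2$. This proves the claim.

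Let $R^0=(z-|\Delta_h^0|)^{-1}$. By (3.9) and (3.10),

$$\|R^0-(z+\Delta)^{-1}\|=\sup_j\frac{|\Phi(\lambda_j)-\lambda_j|}{|z-\Phi(\lambda_j)|\,|z-\lambda_j|}\le Ch^2 .$$

Since $S_h=h^2(1+|\Delta_h^0|/\kappa)$, (3.10) also gives $\|R^0\|\le C$ and $\|S_hR^0\|\le Ch^2$. By (1.10), the operator $Z=(|\Delta_h|-|\Delta_h^0|)R^0$ therefore has norm at most $Ch^2$. As $z-|\Delta_h|=(1-Z)(z-|\Delta_h^0|)$, we conclude that

$$(z-|\Delta_h|)^{-1}=R^0(1-Z)^{-1}=R^0+\mathcal O(h^2)$$

in operator norm, and (1.7) follows. $\square$

**4. Proof of Theorem 3.**

4.1. *The spectral gap of the Metropolis kernel.* By (1.8), $M_h$ has the form (3.1), with $b=1$ and $k(x,y)=1/\max(a_h(x),a_h(y))$. Thus Lemmas 3 and 4 apply to it.

Let $P$ be $M_h$ or $T_h$. Let $\pi$ be the probability proportional to $b\,d_gx$, that is, $\mu_M$ or $\nu_h$, and put $\Pi f=\int f\,d\pi$. Write $\rho=\mu_1(P)=e^{-\theta(h)h^2}$. By (3.4), $\theta(h)=\lambda_1/\kappa+\mathcal O(h^2)$. For $h_0$ small, one has $\max(\gamma,\frac12,2\|m\|_{L^\infty})\le\rho<1$. Hence $\rho$ is an eigenvalue of $P$, and

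$$(4.1)\qquad \|P^n(1-\Pi)f\|_b\le\rho^n\|f\|_b .$$

4.2. *The bound in total variation.* Let $\beta_n$ be the norm of $P^n-\Pi$ on the space of bounded Borel functions with the supremum norm. Then

$$\beta_n=2\sup_{x\in M}\|P^n(x,dy)-\pi\|_{TV}\le2,$$

and we must prove that $\rho^n\le\beta_n\le C\rho^n$.

An eigenfunction $e$ for $\rho$ has the bounded representative $(\rho-m)^{-1}Ke$. This representative satisfies $Pe=\rho e$ at every point, and $\Pi e=0$. Hence $\beta_n\ge\rho^n$.

For the upper bound, write

$$(4.2)\qquad P^{n+1}-\Pi=m(P^n-\Pi)+KP^n(1-\Pi).$$

Let $n_0=\lceil h^{-2}\rceil$, so that $\rho^{-n_0}\le C$. For $n<n_0$, the last operator in (4.2) has norm at most $2\le C\rho^n$. For $n\ge n_0$, factor it as $KP^{n_0}\cdot P^{n-n_0}(1-\Pi)$. By (3.5) and (4.1), its norm is at most $C\rho^{n-n_0}\le C\rho^n$. Since $\|m\|_{L^\infty}\le\rho/2$ and $\rho\ge\frac12$, we obtain for all $n$

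$$\rho^{-n-1}\beta_{n+1}\le\tfrac12\,\rho^{-n}\beta_n+C .$$

The sequence $\rho^{-n}\beta_n$ is thus bounded uniformly in $h$, which proves (1.9). $\square$
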